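# Quantum multi-secret sharing with cheat identification: no black box and optimal share size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum multi-secret sharing scheme for arbitrary access structures in which every honest participant identifies everyone who sends him a false share. It needs no trusted black box, computational assumption or honest majority. For $m$ participants, $n$ separately opened secrets and failure probability $2^{-\lambda}$, a share has $(n(m-1)+1)\lambda$ qubits to leading order in $\lambda$. The best earlier scheme known to us with these guarantees uses $(2m-1)\lambda$ bits per secret. We also prove converse bounds for one-round schemes that never accuse an honest participant. For threshold $t+1$, the optimal amortized cost per secret is $\min\{2t,m-1\}\lambda$ with entanglement and $2t\lambda$ without it. Entanglement therefore lowers this cost exactly when an honest majority is not guaranteed, by a factor of up to two. Finally, we determine the scheme's best forgery exponent over any memoryless qudit channel.

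**Keywords:** Cheat identification; Multi-access structure; Dense coding; Share size; Noise environments

## 1. Introduction

Secret sharing, due to Shamir [1] and Blakley [2], divides a secret so that only authorized sets of participants can recover it. Quantum secret sharing was introduced by Hillery et al. [3] and Cleve et al. [4]. Gottesman [5] treated general access structures and showed that entanglement can shorten the shares of a classical secret. Later schemes, such as that of Luo et al. [6], share several secrets through a monotone span program.

A participant may submit a false share during recovery, and the others then want to know who did so. Yan et al. [7] addressed this for a single secret with a threshold structure. Rathi and Kumar [8] proposed a quantum multi-secret sharing (QMSS) scheme for general access structures in which a Black box identifies cheaters. Their box stores all shares and must be trusted with every secret. It examines participants before they use their shares, so someone who passes and then applies a wrong operator is detected but not named. Moreover, the published hash of a secret in $Z_d$ can be inverted by trying $d$ candidates. More recently, Qiao et al. [9] traced forged shares of a quantum secret using tracing keys and computational assumptions.

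The strongest unconditional results known to us are classical. Rabin and Ben-Or [10] introduced pairwise checking of shares. Ishai et al. [11] identified cheaters without an honest majority, using a reconstruction server. Hayashi and Koshiba [12] removed the server and allowed *rushing* cheaters, who speak last, with $(2m-1)\lambda$ bits of checking data per share. Robust secret sharing has smaller shares [13] but requires an honest majority. Lower bounds are known for the related classical problem of multireceiver authentication [14]. We know of no lower bound matching [12] and of no quantum scheme improving on it.

This paper provides both. Its contributions are as follows.

1. We construct a QMSS scheme for every multi-access structure that identifies up to $m-1$ rushing cheaters without a Black box. Opening one secret reveals nothing about the others.
2. For a common threshold $t+1$, we show that the optimal coefficient of $\lambda$ in the one-round share size lies between $n\min\{2t,m-1\}$ and that number plus one. The result extends to unequal thresholds.
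3. We show that the optimal classical coefficient is exactly $2nt+1$, and that unentangled quantum shares need at least $2nt$. For $n=1$ and $t=m-1$, the coefficient $2m-1$ of [12] is thus classically optimal, while ours is $m$.
4. We adapt the identification test to noise and find its optimal exponent.

The construction combines pairwise checking [10, 12] with dense coding [15]. Entangled authentication keys appear earlier in [16], and our variant for small thresholds adapts polynomial authentication [14, 17]. The converse is a conditional quantum analogue of Simmons' bound [18] and uses the Fawzi–Renner theorem [19]. Qian and Zhandry [20] used conditional mutual information for impersonation in a different setting.

## 2. Preliminaries

Throughout, $d$ is prime and logarithms are binary. We identify the participants $P_1,\dots,P_m$ with $\Omega=\{1,\dots,m\}$.

### 2.1. Unitary operators

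Let $\omega=e^{2\pi i/d}$ and

$$U_{a,b}=\sum_{z=0}^{d-1}\omega^{bz}|z+a\rangle\langle z|,\qquad |\Phi\rangle=\frac1{\sqrt d}\sum_{z=0}^{d-1}|z\rangle|z\rangle .$$

The state $|\Phi\rangle$ is prepared from $|00\rangle$ by a quantum Fourier transform (QFT) and a SUM gate.

Put $q=d^{2N}$ and identify the additive group of $\mathbb F_q$ with $Z_d^{2N}$. For $\tau=(a_1,b_1,\dots,a_N,b_N)$, let $U(\tau)=\bigotimes_k U_{a_k,b_k}$. Then $U(\tau')^\dagger U(\tau)$ equals $U(\tau-\tau')$ up to a phase. If $U(\tau)$ acts on the $N$-qudit register $V$ of a state $\sigma_{QV}$, then

$$\frac1q\sum_{\tau\in\mathbb F_q}U(\tau)\,\sigma_{QV}\,U(\tau)^\dagger=\sigma_Q\otimes\frac{I}{d^N}.\tag{1}$$

### 2.2. Access structure

**Definition 1.** A multi-access structure is a tuple $(\Gamma_1,\dots,\Gamma_n)$ of nonempty families of nonempty subsets of $\Omega$, each closed under taking supersets. The sets in $\Gamma_l$ are authorized for the secret $s_l\in Z_d$.

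**Definition 2.** A monotone span program (MSP) for $\Gamma_l$ consists of a matrix $G^l$ over $Z_d$, with rows assigned to participants, and a target vector $\zeta_l$. The rows $G^l_A$ of a set $A$ span $\zeta_l$ if and only if $A\in\Gamma_l$.

Every access structure has an MSP [21]. If $C\notin\Gamma_l$, there is a vector $\kappa$ with $G^l_C\kappa=0$ and $\zeta_l\cdot\kappa=1$.

### 2.3. Cheat identification

Our model extends the individual identification model of [12] to several secrets and quantum shares.

**Definition 3.** In a *one-round scheme*, an honest dealer gives each $P_i$ a finite-dimensional register $R_i$. The joint state depends on $s=(s_1,\dots,s_n)$. Each $P_i$ applies a fixed channel that turns $R_i$ into a kept register $K_i$ and messages $M^l_{ij}$, for $j\ne i$ and $1\le l\le n$.

Each secret may be opened once. When $A\in\Gamma_l$ opens $s_l$, every $i\in A$ sends $M^l_{ij}$ to every other $j\in A$ over a private authenticated channel. Once his messages have arrived, $P_j$ applies to them and to $K_j$ an operation determined by $l$ and $A$, with $K_j$ serving as his memory. He outputs a list $L\subseteq A\setminus\{j\}$ of accused participants and a value $\hat s\in Z_d\cup\{\perp\}$.

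The cheaters form a fixed set $C$, act jointly and have unlimited quantum power. They choose which sets open which secrets, and they see the lists. They are rushing: they may collect the messages addressed to them, in several openings at once, before sending their own. They thereby control the order in which openings finish.

**Definition 4.** A scheme is *$\varepsilon$-identifiable* if the following hold for all $s$, all $l$, all $C\notin\Gamma_l$ and all cheating strategies.

- **(C1)** If $s_l$ is not opened, the cheaters' final state does not depend on $s_l$ when the other secrets are held fixed.
- **(C2)** In the opening of $s_l$, no honest participant accuses another honest participant. If nobody cheats, then $\hat s=s_l$.
- **(C3)** For each honest $j\in A$, the probability that $A\setminus L\in\Gamma_l$ and $\hat s\ne s_l$ is at most $\varepsilon$.

Each participant has his own list, since public identification is impossible without an honest majority [11].

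The *size* of a scheme is $\max_i\log\dim R_i$, including classical data. A scheme is *unentangled* if each $R_i$ is separable from the other shares for every $s$. It is *classical* if the shares are random variables. We write $\lambda=\log(1/\varepsilon)$ and assume $\lambda\ge1$.

### 2.4. Entropy inequalities

We write $H$ for von Neumann entropy. We use the chain rule, nonnegativity and data processing for conditional mutual information, together with the standard inequalities [22]

$$I(X;Y)+I(X;Y')\le 2H(X),\tag{2}$$

$$I(X;Y)\le H(X)\quad\text{if }\rho_{XY}\text{ is separable}.\tag{3}$$

The Fawzi–Renner theorem [19] states that for every state $\rho_{XYZ}$ there is a channel $\mathcal R$ from $Z$ to $XZ$ with

$$F\big(\rho_{XYZ},\mathcal R(\rho_{YZ})\big)\ge 2^{-I(X;Y|Z)},\qquad F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2.\tag{4}$$

### 2.5. Noise models

We consider the three channels studied in [8], with parameter $\mu\in[0,1]$.

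1. **Dit-flip:** each $U_{a,0}$ with $a\ne0$ is applied with probability $\mu/(d-1)$, and the identity is applied otherwise.
2. **$d$-phase-flip:** the same, with $U_{0,b}$ in place of $U_{a,0}$.
3. **Amplitude damping:** the Kraus operators are $E_0=|0\rangle\langle0|+\sqrt{1-\mu}\sum_{z\ne0}|z\rangle\langle z|$ and $E_z=\sqrt\mu\,|0\rangle\langle z|$ for $z\neq0$.

## 3. Proposed QMSS scheme

Suppose each participant owns at most $b$ rows of each $G^l$, and let $r=\lceil b/(2N)\rceil$. We pad a string of at most $b$ dits to a vector $x\in\mathbb F_q^r$ and define

$$h_\alpha(x)=\sum_{k=1}^r x_k\alpha^k,\qquad\alpha\in\mathbb F_q .$$

### 3.1. Distribution phase

1. For each $l$ independently, the dealer draws a uniform vector $y_l$ with $\zeta_l\cdot y_l=s_l$. He gives $P_i$ the classical share $x_i^l=G^l_{\{i\}}y_l$.
2. He gives each $P_j$ an independent uniform key $\alpha_j\in\mathbb F_q$.
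3. For each $l$ and each ordered pair $i\ne j$, he prepares $|\Phi\rangle^{\otimes N}$ on two $N$-qudit registers $Q^l_{ij}V^l_{ij}$ and applies $U(h_{\alpha_j}(x_i^l))$ to $V^l_{ij}$. The *tag* $Q^l_{ij}$ goes to $P_i$, and the *check register* $V^l_{ij}$ goes to $P_j$.

A participant holds $2n(m-1)$ registers of $N$ qudits, one key and $n$ classical shares. The size is therefore at most

$$\big(n(m-1)+1\big)\log q+nb\log d.\tag{5}$$

### 3.2. Reconstruction phase

To open $s_l$, every $i\in A$ sends $x_i^l$ and $Q^l_{ij}$ to every other $j\in A$.

#### 3.2.1. Cheating identification phase

Suppose $P_j$ receives a claimed share $x'$ and a tag from $P_i$.

1. If he has accused $P_i$ before, or the message is missing or malformed, he accuses $P_i$ without testing.
2. Otherwise he applies $U(h_{\alpha_j}(x'))^\dagger$ to $V^l_{ij}$.
3. He measures the projector $\Pi=|\Phi\rangle\langle\Phi|^{\otimes N}$ on the tag and the check register, and accuses $P_i$ if the test fails. To do so, he applies the inverse SUM gate and inverse QFT to each pair and checks that all outcomes are zero.

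#### 3.2.2. Secret recovery phase

If $A'=A\setminus L$ is unauthorized, $P_j$ outputs $\perp$. Otherwise he writes $\zeta_l$ as a linear combination of the rows of $G^l_{A'}$ and outputs the same combination of the accepted shares, including his own. If these shares are true, the result is $\zeta_l\cdot y_l=s_l$.

### 3.3. A variant for small thresholds

Let $d>m$, and consider the secrets whose access structure has threshold $t+1$, where $1\le t\le m-1$. The dealer may share these by Shamir's scheme, so that $x_i^l\in Z_d\subset\mathbb F_q$, and replace their quantum registers by classical data.

He draws one uniform polynomial $\alpha(Y)$ over $\mathbb F_q$ of degree at most $t$. For each such secret, he draws a uniform $\beta^l(X,Y)$ of degree at most $t-1$ in $X$ and at most $t$ in $Y$. Participant $P_i$ receives

$$\alpha(i),\qquad \beta^l(X,i),\qquad f_i^l(Y)=x_i^l\,\alpha(Y)+\beta^l(i,Y).$$

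The constant term of $f_i^l$ need not be stored, because $P_i$ can compute $f_i^l(i)=x_i^l\alpha(i)+\beta^l(i,i)$. The checking data thus consist of $2t$ field elements per secret and one key.

In an opening, $P_i$ sends $(x_i^l,f_i^l(j))$ to $P_j$. The latter accepts $(x',y')$ if $y'=x'\alpha(j)+\beta^l(i,j)$. All other steps are unchanged.

## 4. Security analysis

### 4.1. Intercept-resend and entangle-measure attacks

An attacker may measure a tag, replace it or entangle it with other systems. These operations commute with the dealer's operator on the check register, so one estimate covers them all.

**Lemma 1.** Fix a state $\sigma_{QV}$, a nonzero $\delta\in\mathbb F_q^r$ and an operator $0\le\Pi\le I$. For uniform $\alpha$,

$$\mathbb E_\alpha\operatorname{tr}\big[\Pi\,U(h_\alpha(\delta))\,\sigma\,U(h_\alpha(\delta))^\dagger\big]\le r\,d^{-N}\|\operatorname{tr}_V\Pi\|_\infty .$$

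For $\Pi=|\Phi\rangle\langle\Phi|^{\otimes N}$, the right side is $r/q$.

*Proof.* The map $\alpha\mapsto h_\alpha(\delta)$ is a nonconstant polynomial of degree at most $r$, so it takes each value at most $r$ times. By (1), the left side is at most $r\operatorname{tr}[\Pi(\sigma_Q\otimes I/d^N)]$, which gives the bound. For the Bell projector, $\operatorname{tr}_V\Pi=I/d^N$. ∎

This is the source of the saving. For $r=1$, an $N$-qudit tag is forged with probability at most $d^{-2N}$, whereas an $N$-dit classical tag can be guessed with probability $d^{-N}$.

### 4.2. Collusion attack

**Lemma 2.** The scheme and its variant satisfy (C1).

*Proof.* Suppose $C\notin\Gamma_l$ and $s_l$ is not opened. Honest participants never use their data for $s_l$, so we trace these data out. A pair $Q^l_{ij}V^l_{ij}$ with exactly one half in $C$ then leaves a maximally mixed register, independent of everything else. A pair with both halves in $C$ depends only on $x_C^l$ and the keys of $C$. In the variant, the data of $C$ are functions of its classical shares and of independent randomness.

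The experiment therefore depends on $y_l$ only through $x_C^l=G_C^ly_l$. Adding a multiple of $\kappa$ to $y_l$ changes $s_l$ arbitrarily and fixes $x_C^l$. Hence the distribution of $x_C^l$ does not depend on $s_l$. ∎

### 4.3. Forgery attack

**Theorem 1.** In the scheme of Sections 3.1 and 3.2, for any set of cheaters and any honest $P_j$, the probability that $P_j$ ever accepts a false share is at most $\varepsilon=(m-1)r/q$. The scheme is $\varepsilon$-identifiable.

*Proof.* A pair held by two honest participants passes the test with certainty, which gives (C2). Lemma 2 gives (C1), and (C3) follows from the bound on false shares, which we now prove.

Fix all classical shares. Consider a modified experiment in which $P_j$ rejects every false claim outright and sets the two registers aside. Nothing touches these registers again, so testing them immediately or at the end gives the same statistics. With immediate tests, the modified and real experiments agree until the first false claim passes. It therefore suffices to bound the probability that a test performed at the end passes.

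The key $\alpha_j$ enters only through the dealer's operators on the check registers of $P_j$ and through his corrections. We may postpone each dealer's operator until just before the corresponding correction. For a true claim, the two cancel. Thus the whole modified experiment can be run before $\alpha_j$ is drawn.

Conditioned on the claims, each pair set aside is in a state independent of $\alpha_j$. Before its test it undergoes $U(h_{\alpha_j}(x_i^l-x'))$, up to a phase, with $x'\ne x_i^l$. By Lemma 1 it passes with probability at most $r/q$. An accused sender is never tested again, so at most $m-1$ pairs are set aside. A union bound completes the proof. ∎

**Theorem 2.** In the variant of Section 3.3, with at most $t$ cheaters, the probability that an honest participant accepts a false share of a secret of threshold $t+1$ is at most $m^2/(4q)$. Conditions (C1) and (C2) hold.

*Proof.* Condition (C2) is immediate, and Lemma 2 gives (C1). Fix all classical shares and a nonempty $C$ with $|C|\le t$. Let $\Delta(Y)=\prod_{c\in C}(Y-c)$, and choose $p^l(X)$ of degree at most $t-1$ with $p^l(c)=x_c^l$ for $c\in C$. For every $\gamma\in\mathbb F_q$, the simultaneous substitution

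$$\alpha\mapsto\alpha+\gamma\Delta,\qquad\beta^l(X,Y)\mapsto\beta^l(X,Y)-\gamma\,p^l(X)\Delta(Y)$$

preserves the dealer's distribution and the data of $C$. For $j\notin C$, it shifts $\alpha(j)$ by $\gamma\Delta(j)$, where $\Delta(j)\ne0$. Hence $\alpha(j)$ is uniform given the data of $C$.

As before, let all honest participants reject false claims for these secrets outright. An honest message to $c\in C$ is $(x_i^l,\,x_i^l\alpha(c)+\beta^l(i,c))$. A true claim from $c$ passes exactly when $y'=f_c^l(j)$. So the cheaters' view depends on the polynomials only through their own data.

A false claim would have passed only if $\alpha(j)=(y'-f_c^l(j))/(x'-x_c^l)$, which has probability $1/q$. There are at most $|C|(m-|C|)\le m^2/4$ such claims to consider. ∎

Both proofs remain valid when different groups of secrets use different versions of the scheme with independent keys.

## 5. Optimality of the share size

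We now consider an arbitrary $\varepsilon$-identifiable scheme. It need not be linear or contain classical shares. Entropies refer to the state $\rho$ averaged over independent uniform secrets.

### 5.1. The correlation needed for one check

**Lemma 3.** Let $B$ be a minimal set of $\Gamma_l$, and let $u,v\in B$ be distinct. Let $Z$ be any collection of registers of the following kinds:

- $K_w$ with $w\in B\setminus\{u,v\}$;
- $M^{k}_{ww'}$ with $w,w'\in B$ and $k\ne l$;
- $M^l_{ww'}$ with $w,w'\in B$ and $w\ne u$.

Then $I(M^l_{uv};K_v\,|\,Z)\ge\lambda-1$.

*Proof.* Denote this quantity by $I_0$. Suppose $B$ opens $s_l$ and this is the first opening that $P_v$ completes. His output then comes from a fixed measurement on $K_v$ and the incoming messages.

*Step 1: states that must be accepted.* For $W\subseteq B\setminus\{v\}$, let $\Theta_W$ be the measurement operator of the event $L\cap W=\emptyset$. Let $\Pi_W$ project onto the support of the marginal of $\rho$ on $K_v$ and $(M^l_{wv})_{w\in W}$.

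The set $B\setminus(W\cup\{v\})$ is unauthorized. If its members send maximally mixed states, (C2) forces $L\cap W=\emptyset$. Thus $\Theta_W$ acts as the identity on the range of $\Pi_W\otimes I$. Since $0\le\Theta_W\le I$, it follows that

$$\Theta_W\ge\Pi_W\otimes I.\tag{6}$$

*Step 2: an attack.* Let $C=B\setminus\{v\}$, which is unauthorized. The cheaters start the opening of $s_l$ by $B$ and the openings of all other secrets by $\Omega$. They withhold their own messages, and so come to hold all of $Z$.

They discard $M^l_{uv}$ and apply to $Z$ the channel in (4), which outputs new registers $Z$ and $M^l_{uv}$. They then send $P_v$ their messages for $s_l$, using the new versions where these exist. Call the resulting state $\sigma$.

Let $W$ consist of $u$ and all $w$ for which $M^l_{wv}$ belongs to $Z$. Since $\operatorname{tr}(\Pi_W\rho)=1$, monotonicity of fidelity gives $\operatorname{tr}(\Pi_W\sigma)\ge2^{-I_0}$. By (6), no member of $W$ is accused with probability at least $2^{-I_0}$.

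For $w\in C\setminus W$, the marginal on $K_vM^l_{wv}$ is unchanged. Applying (6) to $\{w\}$ shows that $w$ is never accused. Therefore $\Pr[L=\emptyset]\ge2^{-I_0}$.

*Step 3: the output is wrong.* The output of $P_v$ is produced from the original registers $Z$, $K_v$ and $M^l_{wv}$ with $w\ne u$. The unauthorized set $B\setminus\{u\}$ could collect all of these without $s_l$ being opened. By (C1), their joint state does not depend on $s_l$. Thus $(L,\hat s)$ is independent of $s_l$, and (C3) gives

$$\varepsilon\ge\Pr[L=\emptyset,\ \hat s\ne s_l]\ge(1-1/d)\,2^{-I_0}\ge2^{-I_0-1}.$$

Hence $I_0\ge\lambda-1$. ∎

### 5.2. Adding the checks

The next lemma shows that these costs add over secrets, partners and the two directions of checking.

**Lemma 4.** Let $T_1\subseteq\dots\subseteq T_n\subseteq T\subseteq\Omega\setminus\{i\}$. Suppose each $T_l\cup\{i\}$ lies in a minimal set $B_l$ of $\Gamma_l$. Then

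$$I(R_i;R_T)\ge2(\lambda-1)\sum_{l=1}^n|T_l|.$$

*Proof.* Put $X_l=(M^l_{ij})_{j\in T_l}$, $Y_l=(M^l_{ji})_{j\in T_l}$ and $Z_l=X_{<l}Y_{<l}$. Define

$$J_l=I(K_iX_{\ge l};K_TY_{\ge l}\,|\,Z_l).$$

Data processing gives $I(R_i;R_T)\ge J_1$, and $J_{n+1}\ge0$. By the chain rule and data processing,

$$\begin{aligned}
J_l-J_{l+1}&=I(X_l;K_TY_{\ge l}\,|\,Z_l)+I(K_iX_{>l};Y_l\,|\,Z_lX_l)\\
&\ge I(X_l;K_{T_l}\,|\,Z_l)+I(K_i;Y_l\,|\,Z_lX_l)\\
&\ge\sum_{j\in T_l}I\big(M^l_{ij};K_j\,\big|\,Z_l,(K_w)_{w<j}\big)+\sum_{j\in T_l}I\big(M^l_{ji};K_i\,\big|\,Z_l,X_l,(M^l_{wi})_{w<j}\big),
\end{aligned}$$

where $w$ ranges over $T_l$.

Because the sets are nested, $Z_l$ contains only messages between members of $B_l$ that concern other secrets. Lemma 3 therefore applies to the first sum with $(u,v)=(i,j)$ and to the second with $(u,v)=(j,i)$. This gives $J_l-J_{l+1}\ge2|T_l|(\lambda-1)$. Summing over $l$ proves the lemma. ∎

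### 5.3. Main theorem

**Theorem 3.** Let $d>m$, and let $\Gamma_l$ have threshold $t_l+1$ with $1\le t_l\le m-1$. Let $g$ be the number of distinct thresholds, and put

$$e=\sum_{l=1}^n\min\{2t_l,m-1\},\qquad c=\sum_{l=1}^n2t_l,\qquad\lambda^+=\lambda+2\log(md).$$

The least sizes $S_{\rm q}$, $S_{\rm u}$ and $S_{\rm cl}$ of general, unentangled and classical $\varepsilon$-identifiable one-round schemes satisfy

$$\begin{aligned}
e(\lambda-1)&\le S_{\rm q}\le(e+g)\lambda^++n\log d,\\
c(\lambda-1)&\le S_{\rm u}\le S_{\rm cl},\\
(c+1)(\lambda-1)&\le S_{\rm cl}\le(c+g)\lambda^++n\log d .
\end{aligned}$$

*Proof. Upper bounds.* Use Shamir shares, so that $r=1$. Let $q$ be the least even power of $d$ with $q\ge m^2/\varepsilon$. Then $\log q\le\lambda^+$. For $S_{\rm q}$, use quantum tags when $2t_l>m-1$ and the variant otherwise. For $S_{\rm cl}$, use the variant throughout. Each participant needs at most $g$ keys, and Theorems 1 and 2 give security.

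*General schemes.* Order the secrets so that $t_1\le\dots\le t_n$. For any $T\subseteq\Omega\setminus\{i\}$, let $T_l$ consist of the first $\min\{t_l,|T|\}$ members of $T$. Lemma 4 gives

$$I(R_i;R_T)\ge2(\lambda-1)\sum_l\min\{t_l,|T|\}.\tag{7}$$

Split $\Omega\setminus\{i\}$ into sets $T,T'$ whose sizes differ by at most one. Then

$$\min\{t_l,|T|\}+\min\{t_l,|T'|\}=\min\{2t_l,m-1\}.$$

Adding (7) for $T$ and $T'$ and using (2), we obtain $\log\dim R_i\ge H(R_i)\ge e(\lambda-1)$.

*Unentangled schemes.* Take $|T|=t_n$. Then (3) and (7) give $H(R_i)\ge I(R_i;R_T)\ge c(\lambda-1)$.

*Classical schemes.* For the same $T$, we have $H(R_i)=I(R_i;R_T)+H(R_i|R_T)$. It remains to show that $H(R_i|R_T)\ge\lambda-1$.

Let the cheaters $T$ guess the most likely value of $R_i$ given $R_T$. They are right with probability at least $2^{-H(R_i|R_T)}$. They then sample new secrets $s'$ and shares $R'_T$ from the dealer's distribution conditioned on this guess, and use $R_T'$ to open $s_n$ with $P_i$.

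If the guess is right, (C2) forces $P_i$ to accuse nobody and output $s_n'$. By (C1) for $\{i\}$, the value $s_n'$ is uniform whatever the guess, so it differs from $s_n$ with probability $1-1/d$. Hence $\varepsilon\ge\frac12\,2^{-H(R_i|R_T)}$, as required. ∎

For a common threshold $t+1$, let $\lambda\to\infty$ and then $n\to\infty$. The cost $S_{\rm q}/(n\lambda)$ tends to $\min\{2t,m-1\}$, while the unentangled and classical costs tend to $2t$. These differ exactly when $2t\ge m$. In that range, $S_{\rm q}<S_{\rm cl}$ for all large $\lambda$, even for a single secret.

**Corollary 1.** Suppose $B$ and $B'$ intersect and are minimal in every $\Gamma_l$. Then every $\varepsilon$-identifiable one-round scheme has size at least $n(|B\cup B'|-1)(\lambda-1)$.

*Proof.* Choose $i\in B\cap B'$. Apply Lemma 4 with all $T_l=T=B\setminus\{i\}$, and again with all $T_l=T=B'\setminus B$. Add the results and use (2). ∎

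Thus the coefficient in (5) is within one of optimal for any such structure with $B\cup B'=\Omega$, whether or not it is a threshold structure.

### 5.4. Interactive recovery

For a single secret, at least half of the lower bound survives any amount of interaction.

**Theorem 4.** Let $n=1$ and let the threshold be $t+1$. Allow the opening to be any finite quantum protocol among the members of $A$, starting from their shares. If (C1)–(C3) hold, the size is at least $\frac12\min\{2t,m-1\}(\lambda-1)$.

*Proof.* For a minimal set $B$, the prescribed protocol defines a measurement on $R_B$ that yields the output of $P_v$. Cheaters may replace their shares by maximally mixed states and then follow the protocol. So (6) holds, with $\Pi_W$ now the support projector of $\rho_{R_vR_W}$.

For $D\subseteq B\setminus\{u,v\}$, let the cheaters $D\cup\{u\}$ discard $R_u$, regenerate it from $R_D$ by (4), and follow the protocol. Steps 2 and 3 of Lemma 3, with $W=D\cup\{u\}$, give $I(R_u;R_v|R_D)\ge\lambda-1$. The chain rule then gives $I(R_i;R_T)\ge\min\{t,|T|\}(\lambda-1)$. Apply (2) as in Theorem 3. ∎

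## 6. Example

Let $m=3$, $d=5$ and $N=1$. Write $\mathbb F_{25}=Z_5[\theta]$ with $\theta^2=2$, so that $U(a+b\theta)=U_{a,b}$. Suppose the secret $2$ has additive shares $(3,0,4)$ and $\alpha_2=1+2\theta$.

Then $h_{\alpha_2}(3)=3+\theta$, so $Q_{12}V_{12}$ is in the state $(I\otimes U_{3,1})|\Phi\rangle$. If $P_1$ claims $3$, the correction restores $|\Phi\rangle$. If he sends the same tag and claims $1$, the corrected state is $(I\otimes U_{2,4})|\Phi\rangle$ up to a phase. This is orthogonal to $|\Phi\rangle$, so $P_2$ accuses him.

For cryptographic parameters, take $m=10$, $t=9$, $n=20$, $d=11$ and $\lambda=128$. Since $9/11^{38}<2^{-128}$, Theorem 1 allows $N=19$. By (5), a share consists of $181\cdot38+20=6898$ qudits, so the size is below $23{,}864$. By Theorem 3, every one-round scheme has size at least $22{,}860$, and every unentangled one has size at least $45{,}720$.

## 7. Efficiency analysis in noisy environment

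As in [8], noise affects only the qudits sent between participants. Suppose each tag qudit passes independently through a known channel $\mathcal N$. After correction, an honest pair is in the state

$$\chi_{QV}=(\mathcal N\otimes\mathrm{id})(|\Phi\rangle\langle\Phi|).$$

Write $I_{\mathcal N}=I(Q;V)_\chi=\log d+H(Q)-H(QV)$.

**Theorem 5.** For every $\gamma>0$, the test $\Pi$ can be chosen so that the following hold.

1. An honest message fails with probability exponentially small in $N$.
2. A given honest participant accepts a false share with probability at most $(m-1)r\,2^{-N(I_{\mathcal N}-3\gamma)}$, even if the cheaters have noiseless channels.

No sequence of tests whose honest failure probability tends to zero achieves a forgery exponent above $I_{\mathcal N}$.

*Proof.* The bound on false shares in Theorem 1 holds for any fixed test, with $r/q$ replaced by the bound of Lemma 1. We therefore need a test that accepts $\chi^{\otimes N}$ and has small $\|\operatorname{tr}_V\Pi\|_\infty$. This is a correlation-detection problem of the kind studied in [23], and we give a direct construction.

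Let $P$ project onto the eigenvectors of $\chi^{\otimes N}$ with eigenvalue at least $2^{-N(H(QV)+\gamma)}$. Then $\operatorname{tr}P\le2^{N(H(QV)+\gamma)}$. By Hoeffding's inequality, $\delta_1=\operatorname{tr}[(I-P)\chi^{\otimes N}]$ is exponentially small.

Let $P'$ act on the tag and project onto the eigenvectors of $\operatorname{tr}_VP$ with eigenvalue at most $\vartheta=2^{N(H(QV)-H(Q)+3\gamma)}$. The rank of $I-P'$ is at most $\operatorname{tr}P/\vartheta\le2^{N(H(Q)-2\gamma)}$. The eigenvalues of $\chi_Q^{\otimes N}$ above $2^{-N(H(Q)-\gamma)}$ have exponentially small total weight. The remaining eigenvalues contribute at most $2^{-N\gamma}$ to $\delta_2=\operatorname{tr}[(I-P')\chi_Q^{\otimes N}]$. So $\delta_2$ is also exponentially small.

Take $\Pi=(P'\otimes I)P(P'\otimes I)$. The triangle inequality for the Hilbert–Schmidt norm gives

$$\sqrt{\operatorname{tr}(\Pi\chi^{\otimes N})}\ge\sqrt{1-\delta_1}-\sqrt{\delta_2},$$

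which proves the first claim. The second follows from

$$d^{-N}\|\operatorname{tr}_V\Pi\|_\infty\le d^{-N}\vartheta=2^{-N(I_{\mathcal N}-3\gamma)}.$$

For the converse, a cheater discards his tag and sends a false share together with maximally mixed qudits through $\mathcal N$. The tested state is $(\chi_Q\otimes\chi_V)^{\otimes N}$. By the quantum Stein lemma [24], tests that accept $\chi^{\otimes N}$ with probability tending to one accept this state with probability at least $2^{-ND(\chi\|\chi_Q\otimes\chi_V)-o(N)}$. This relative entropy equals $I_{\mathcal N}$. ∎

Let $\eta(\mu)$ be the entropy of the $d$-point distribution $(1-\mu,\frac{\mu}{d-1},\dots,\frac{\mu}{d-1})$. For dit-flip and $d$-phase-flip noise, $\chi$ is a mixture of orthogonal Bell states with these weights. Hence

$$I_{\rm df}=I_{\rm dpf}=2\log d-\eta(\mu)\ge\log d .$$

For amplitude damping, the vectors $(E_z\otimes I)|\Phi\rangle$ are orthogonal, and those with $z\ne0$ have squared norm $\mu/d$. The state $\chi_Q$ is diagonal, with weight $(1-\mu)/d$ on each nonzero level. Hence

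$$I_{\rm ad}=\log d+\eta\Big(\tfrac{d-1}{d}(1-\mu)\Big)-\eta\Big(\tfrac{d-1}{d}\mu\Big).$$

Since $\eta$ increases strictly on $[0,\frac{d-1}{d}]$, this is positive for all $\mu<1$ and exceeds $\log d$ for $\mu<\frac12$.

Identification thus survives every level of flip noise and every damping level below one. The exponent does not depend on $m$, whereas the dit-flip fidelity computed in [8] decays exponentially in the number of recovering participants. Privacy remains perfect. Condition (C2) now holds only up to an exponentially small error, so the converse bounds of Section 5 are not claimed for this noisy version.

## 8. Comparisons

Table 1 compares the proposed scheme with the closest earlier work. The coefficient for [11] is the one computed in [12].

**Table 1.** Comparison of schemes.

| Scheme | Secrets | Structure | Trusted party after distribution | Security | Coefficient of $\lambda$ |
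|---|---|---|---|---|---|
| Rathi–Kumar [8] | $n$ classical | General | Black box holding all shares | Uses a public hash | Not given |
| Qiao et al. [9] | One quantum | Threshold | Tracer holding keys | Computational | Not comparable |
| Ishai et al. [11] | One classical | General | Server | Unconditional | $4m+1$ |
| Hayashi–Koshiba [12] | One classical | General | None | Unconditional, rushing | $2m-1$ |
| Proposed | $n$ classical | General | None | Unconditional, rushing | $n(m-1)+1$ |
| Proposed | $n$ classical | Threshold $t+1$ | None | Unconditional, rushing | $n\min\{2t,m-1\}+1$ |

Compared with [8], the proposed scheme uses the same kinds of gates in the noiseless case, removes the Black box and the public hash, and tests the shares actually used for recovery. It does require quantum memory between distribution and recovery. Compared with [12], it nearly halves the checking data. For $t=m-1$, Theorem 3 shows that no classical one-round scheme can match this saving.

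## 9. Conclusions

We have constructed a QMSS scheme with unconditional cheat identification for arbitrary multi-access structures, with no trusted party after distribution. For one-round threshold schemes that never accuse an honest participant, the optimal amortized cost is $\min\{2t,m-1\}\lambda$ qubits per secret, against $2t\lambda$ without entanglement. Under noise, the scheme's best forgery exponent is the mutual information of a transmitted Bell pair.

Three questions remain open: the additive term $g$ in the quantum coefficient of Theorem 3, the optimal size when a small probability of false accusation is allowed, and whether interaction can reduce the cost of opening many secrets.
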